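\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{{\rm HH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rH}{{\rm H}}
\newcommand{\ol}{\overline}

\title{Koszul Duality and the $A_\infty$-Centre of the Yoneda Algebra:\\ a Proof by Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For $A$ an augmented $A_\infty$-algebra, under connectedness and completeness assumptions, Briggs and G\'elinas proved that $A$ and its Koszul dual $A^!$ have the same Hochschild cohomology, by an isomorphism exchanging the projection and shearing morphisms. The image of ${\rm HH}^*(A,A)\to{\rm Ext}_A(k,k)$ is therefore the $A_\infty$-centre. We give a short elementary proof. A Hochschild cochain on $A^!$ is a bilinear form on $BA^!\times BA$, and interchanging the two variables identifies $C^*(A^!,A^!)$ with $C^*(A,A^{!!})$, for every $A$. The hypotheses are needed only to see that $A\to A^{!!}$ is a quasi-isomorphism, which we check with one explicit homotopy. For positively graded algebras the argument does not require simple connectivity.
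\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an augmented dg (or $A_\infty$) algebra over a field $k$, with bar construction $BA$. Its Koszul dual is the dg algebra $A^!=(BA)^*$, whose cohomology is the Yoneda algebra $\Ext_A(k,k)$. The characteristic action of Hochschild cohomology on the modules $A$ and $k$ gives two maps of graded algebras
\[
\Pi:\HH^*(A,A)\to \rH(A)\qquad\text{and}\qquad \chi:\HH^*(A,A)\to \rH(A^!),
\]
the projection and shearing morphisms. When $A$ is a Koszul algebra, the image of $\chi$ is the graded centre of the Yoneda algebra, by work of Buchweitz, Green, Snashall and Solberg \cite{BGSS}. In general it can be smaller. Briggs and G\'elinas \cite{BG} identified it with the $A_\infty$-centre $Z_\infty\Ext_A(k,k)$, as a consequence of their main theorem. We prove that theorem in the following form (see theorem \ref{main}).

\begin{thm*}
Suppose that $\rH A$ is locally finite and that either
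\begin{enumerate}[(i)]
\item $\rH A=\rH A^{\leq 0}$ and the augmentation ideal of $\rH^0A$ is nilpotent, or
\item $\rH A=k\oplus \rH A^{\geq 1}$.
\end{enumerate}
Then there are canonical quasi-isomorphisms of $A_\infty$-algebras $A\to A^{!!}$ and $C^*(A,A)\to C^*(A^!,A^!)$, inducing a commutative diagram of graded algebras
\[
\xymatrix@R=12mm{
\HH^*(A,A)\ar[r]^-{\cong}\ar[d]_<<<<<{\Pi}\ar[dr]_<<<<<{\chi} & \HH^*(A^!,A^!)\ar[d]^<<<<<{\Pi}\ar[dl]^<<<<<{\chi}\\
\rH(A) & \rH(A^!).
}
\]
In particular $\chi:\HH^*(A,A)\to\Ext_A(k,k)$ has image $Z_\infty\Ext_A(k,k)$.
\end{thm*}

This contains \cite[theorems 3.14 and 3.15]{BG}, where $A$ is assumed weakly connected and complete; in case (ii) those assumptions would also require $\rH^1A=0$ (see remark \ref{hypotheses}). As in \cite{BG}, one may work over a commutative semisimple base in place of $k$.

The proof rests on an observation which needs no finiteness conditions.

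\begin{prop*}
For every augmented $A_\infty$-algebra $A$, transposition of bilinear forms
\[
\Hom\big(BA,(BA^!)^*\big)\ \cong\ \Hom\big(BA^!,(BA)^*\big)
\]
is an isomorphism of dg algebras $C^*(A,A^{!!})\cong C^*(A^!,A^!)$, and it exchanges $\Pi$ and $\chi$.
\end{prop*}

Indeed both sides are the dual of the coalgebra $BA\otimes BA^!$, twisted by the same element, and $\Pi$ and $\chi$ are the restrictions to its two factors. This takes care of the products and of both triangles at once. It remains to show that $A\to A^{!!}$ is a quasi-isomorphism, a statement about complexes in which Hochschild cohomology plays no part.

Let us compare this with the earlier arguments. The isomorphism of Hochschild cohomologies is due to Buchweitz \cite{Bu} for Koszul algebras and to F\'elix, Menichi and Thomas \cite{FMT} in the simply connected dg case; further dg versions were given by Herscovich \cite{He} and by Han, Liu and Wang \cite{HLW}. The proof in \cite{BG} dualises a minimal model of $A$ to an $A_\infty$-coalgebra $A^*$, and then pulls cochains back along a non-strict morphism $B\Omega A^*\to A^*$. For this it needs the bar-cobar theorem for $A_\infty$-coalgebras, and a second theory of twisted Hom complexes, from $A_\infty$-coalgebras to complete algebras, with its own products, functoriality and comparison theorem. Transposition replaces all of this. No cobar constructions, $A_\infty$-coalgebras, spectral sequences or derived categories occur below, and the only result quoted in the proof of theorem \ref{main} is the existence of minimal models. Keller \cite{Ke2} has a short proof of a related theorem, deduced from the Koszul--Moore derived equivalence, but it concerns the Hochschild cohomology of the coalgebra $BA$, which in general differs from that of the algebra $A^!$.

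The closest relative of our argument is Keller's bimodule method \cite{Ke1}. It is used in \cite[section 3.1]{BG}, together with tensor-hom adjunction and biduality, to obtain one of the two triangles for strongly connected dg algebras. Here no intermediate bimodule complex is needed, since the adjunction is already an isomorphism between Hochschild complexes. The formal pattern $\hom(x,DDx)\cong\hom(Dx,Dx)$ was applied to Hochschild cohomology by Goodbody \cite{Go}, in the Morita homotopy category of dg categories, and the self-adjointness of Koszul duality can be found in Lurie's \cite[section 3.1]{Lu}. Biduality itself is also known: see Booth \cite[section 4]{Bo} for case (i) and \cite[section 3.1]{Lu} for case (ii). Since this is where the hypotheses do their work we prove it in full, by perturbing the classical contraction for the bar construction of a tensor algebra (compare \cite[section 1.3.2]{LH}).

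\subsection*{Structure of the paper}

Section \ref{background} defines the Hochschild cochain complex and proves its invariance under quasi-isomorphisms. This is standard, and is needed just to state the theorem independently of models; experts can go straight to section \ref{mainsection}. There, section \ref{transposition} contains the transposition, section \ref{bidualitysection} proves biduality, and section \ref{exchange} puts the two together. Section \ref{base} deals with semisimple bases.

\subsection*{Conventions and Definitions}

Gradings are cohomological, the Koszul sign rule is in force, and the suspension $s$ has degree $-1$. We write $X^*=\Hom(X,k)$ for the graded dual, and call $X$ locally finite if it is finite dimensional in each degree. Over a field, quasi-isomorphisms of complexes are the same as homotopy equivalences.

All $A_\infty$-algebras $A=k\oplus\ol A$ and their morphisms are strictly unital and augmented, with augmentation $\epsilon$. We encode the operations $m_1=d,m_2,\dots$ by the degree $1$ maps $b_n=-sm_n(s^{-1})^{\otimes n}:(sA)^{\otimes n}\to sA$, and a morphism $\phi:A\to A'$ by degree $0$ maps $\phi_n:(sA)^{\otimes n}\to sA'$. The defining identities are
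\begin{align}
\sum b_{p+1+r}(1^{\otimes p}\otimes b_q\otimes 1^{\otimes r})&=0,\label{stasheff}\\
\sum \phi_{p+1+r}(1^{\otimes p}\otimes b_q\otimes 1^{\otimes r})&=\sum b_r(\phi_{i_1}\otimes\cdots\otimes\phi_{i_r}).\label{morphism}
\end{align}
A morphism is strict if $\phi_n=0$ for $n\geq 2$, and a quasi-isomorphism if $\phi_1$ is one. We also regard $\phi_1$ as a chain map $A\to A'$. Kadeishvili's theorem (\cite{Ka}, \cite[section 1.4]{LH}, applied to $\ol A$) says that every $A$ receives a quasi-isomorphism from an $A_\infty$-algebra which is minimal, meaning that $m_1=0$.

The bar construction $BA=\bigoplus_{n\geq0}(s\ol A)^{\otimes n}=k\oplus\ol{BA}$ is a dg coalgebra, with deconcatenation $\Delta$ as coproduct and with the coderivation $b$ extending the $b_n$ as differential. A word $[a_1|\dots|a_n]=sa_1\otimes\dots\otimes sa_n$ has {\bf weight} $n$. The dg algebra $A^!=(BA)^*$ is augmented by evaluation at the empty word $1$. A morphism $\phi:A\to A'$ gives a map of dg coalgebras $B\phi:BA\to BA'$, and hence a strict morphism $\phi^!:A'^!\to A^!$.

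\section{Background on Hochschild cochains}\label{background}

\subsection{A criterion for contractibility}

\begin{lem}\label{contract}
\begin{enumerate}[(a)]
\item A complex is contractible if $u=dh+hd$ is invertible for some map $h$ of degree $-1$.
\item Let $f:X\to Y$ be a chain map, where $X=\prod_{n\geq0}X_n$ and $Y=\prod_{n\geq0}Y_n$ as graded spaces. Suppose that $f$ and the differentials preserve the filtrations by the products over $n\geq p$. If $f$ is a homotopy equivalence on each subquotient $X_n\to Y_n$, then $f$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $u$ commutes with $d$, so $u^{-1}h$ is a contraction. In (b), the cone of $f$ is a product of the same kind with contractible subquotients. If $h$ is the product of their contractions then $1-u$ strictly raises the filtration, so $\sum_{i\geq0}(1-u)^i$ converges to an inverse of $u$.
\end{proof}

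\subsection{The Hochschild cochain complex}

Let $A$ and $A'$ be $A_\infty$-algebras. For $x,x_i$ in $s\Hom(BA,A')=\Hom(BA,sA')$ put
\[
\hat b_1(x)=b_1x-(-1)^{|x|}xb,\qquad \hat b_n(x_1,\dots,x_n)=b_n(x_1\otimes\dots\otimes x_n)\Delta^{(n)}\quad(n\geq2),
\]
and for a morphism $\phi:A'\to A''$ put $\hat\phi_n(x_1,\dots,x_n)=\phi_n(x_1\otimes\dots\otimes x_n)\Delta^{(n)}$. These convolution operations inherit (\ref{stasheff}) and (\ref{morphism}), because $\Delta$ is coassociative and $b$ is a coderivation.

A morphism $\psi:A\to A'$ is the same as a degree $0$ map $t=(\psi_n):BA\to s\ol{A'}$ with $t(1)=0$ and
\begin{equation}\label{MC}
\textstyle\sum_{n\geq1}\hat b_n(t,\dots,t)=0.
\end{equation}
We call $\tau=s^{-1}t$ the {\bf twisting cochain} of $\psi$. The composite $\phi\psi$ corresponds to $t'=\sum\hat\phi_n(t,\dots,t)$. For $n\geq1$ define
\[
b^\tau_n(x_1,\dots,x_n)=\sum_{i_0,\dots,i_n\geq0}\hat b_{n+i_0+\dots+i_n}\big(t^{\otimes i_0}\otimes x_1\otimes t^{\otimes i_1}\otimes\dots\otimes x_n\otimes t^{\otimes i_n}\big),
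\]
and define $\phi^\tau_n$ from the $\hat\phi_n$ by the same formula. On each word of $BA$ these sums are finite, since $t(1)=0$.

\begin{defn}
The {\bf Hochschild cochain complex} $C^*(A,A')$ of $\psi$ is $\Hom(BA,A')$ with the operations $b_n^\tau$. For $\psi={\rm id}_A$ its cohomology algebra is $\HH^*(A,A)$. The {\bf projection} and {\bf shearing} morphisms are
\[
\Pi:C^*(A,A')\to A',\quad f\mapsto f(1),\qquad\qquad \chi:C^*(A,A')\to A^!,\quad f\mapsto\epsilon f.
\]
\end{defn}

These are the definitions of \cite[sections 2.3 and 3.1]{BG}, and the twisting procedure is that of \cite{LH}. Suppose that $A'$ is a dg algebra, so that $\Hom(BA,A')$ is a dg algebra under convolution, with differential $\partial$. Then (\ref{MC}) reads $\partial\tau+\tau^2=0$, and $C^*(A,A')$ is the convolution algebra with the differential $\partial+[\tau,-]$.

\begin{prop}\label{naturality}
Let $A\xrightarrow{\psi}A'\xrightarrow{\phi}A''$ be morphisms. Then $C^*(A,A')$ is an $A_\infty$-algebra, and there are morphisms
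\[
C^*(A,A')\xrightarrow{\ \phi_*\ }C^*(A,A'')\xleftarrow{\ \psi^*\ }C^*(A',A''),
\]
where $\phi_*=(\phi_n^\tau)$ and $\psi^*f=f\circ B\psi$. The maps $\psi^*$, $\Pi$ and $\chi$ are strict morphisms, and
\begin{equation}\label{compat}
\Pi\phi_*=\phi\Pi,\qquad \chi\phi_*=\chi,\qquad \Pi\psi^*=\Pi,\qquad \chi\psi^*=\psi^!\chi.
\end{equation}
If $\phi$ is a quasi-isomorphism then so is $\phi_*$. If $\psi$ is a quasi-isomorphism then so are $\psi^*$ and $\psi^!$.
\end{prop}

\begin{proof}
Apply (\ref{stasheff}) and (\ref{morphism}), for the convolution operations, to the sum of all tensors obtained by inserting copies of $t$ into $x_1\otimes\dots\otimes x_n$. As $|t|=0$, no new signs arise. On the left, the terms whose inner operation receives only copies of $t$ cancel by (\ref{MC}). On the right of (\ref{morphism}), the factors which receive only copies of $t$ add up to $t'$. What remains is (\ref{stasheff}) and (\ref{morphism}) for the twisted operations.

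The map $\psi^*$ is a strict morphism because $B\psi$ is a map of dg coalgebras which pulls the twisting cochain of $\phi$ back to that of $\phi\psi$. The maps $\Pi$ and $\chi$ are induced by the unit $k\to A$ and by the strict morphism $\epsilon:A'\to k$, so they are strict too. The four equations (\ref{compat}) follow in turn from $t(1)=0$, from $\epsilon\phi=\epsilon$, from $B\psi(1)=1$, and from the definition of $\psi^!$.

Finally, write each complex as a product over weights. Every term involving $t$ raises the filtration, so the subquotients are ordinary Hom complexes out of tensor powers. On them $\phi_*$, $\psi^*$ and $\psi^!$ induce $\Hom((s\ol A)^{\otimes n},\phi_1)$, $\Hom(\psi_1^{\otimes n},A'')$ and $(\psi_1^{\otimes n})^*$, and lemma \ref{contract}(b) applies.
\end{proof}

Thus a quasi-isomorphism $R\to R'$ gives quasi-isomorphisms $C^*(R,R)\to C^*(R,R')\leftarrow C^*(R',R')$ compatible with $\Pi$ and $\chi$. The {\bf $A_\infty$-centre} of a minimal $A_\infty$-algebra is the image of its projection morphism on Hochschild cohomology \cite[definition 3.7]{BG}. It can therefore be computed on any model $R$, as
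\[
Z_\infty\rH(R)={\rm im}\big(\Pi:\HH^*(R,R)\to\rH(R)\big).
\]

\section{Koszul duality and the characteristic morphism}\label{mainsection}

\subsection{Hochschild cochains as bilinear forms}\label{transposition}

Let $A$ and $R$ be any two $A_\infty$-algebras. The {\bf transpose} of a linear map $f:BA\to R^!$ is
\[
f^\top:BR\to A^!,\qquad f^\top(z)(c)=(-1)^{|c||z|}f(c)(z).
\]

\begin{prop}\label{transpose}
Transposing twisting cochains gives a bijection between morphisms $A\to R^!$ and morphisms $R\to A^!$. For two corresponding morphisms, transposition is an isomorphism of dg algebras
\[
\top:C^*(A,R^!)\xrightarrow{\ \cong\ }C^*(R,A^!),\qquad\text{with}\qquad \Pi\top=\chi,\quad\chi\top=\Pi.
\]
\end{prop}

\begin{proof}
By tensor-hom adjunction, the convolution algebras $\Hom(BA,R^!)$ and $\Hom(BR,A^!)$ are the duals of the dg coalgebras $BA\otimes BR$ and $BR\otimes BA$. Transposition is dual to the symmetry between these, so it is an isomorphism of dg algebras. Regarding $f$ as a functional on $BA\otimes BR$, the element $\Pi f$ is its restriction to $1\otimes BR$ and $\chi f$ is its restriction to $BA\otimes1$. Hence $\top$ exchanges $\Pi$ and $\chi$.

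On either side, the twisting cochains are the degree $1$ elements with $\partial\tau+\tau^2=0$, $\Pi\tau=0$ and $\chi\tau=0$. So they correspond under $\top$, which then carries $\partial+[\tau,-]$ to $\partial+[\tau^\top,-]$.
\end{proof}

Take $R=A^!$. The identity of $A^!$ has twisting cochain $[e]\mapsto e$, and corresponds to the {\bf biduality morphism}
\[
\beta:A\longrightarrow A^{!!}.
\]
The twisting cochain of $\beta$ sends $c\in BA$ to the functional on $BA^!$ which is supported in weight one and given there by $[e]\mapsto e(c)$. (The sign disappears, as $|c|$ and $|[e]|$ have opposite parity when $e(c)\neq0$.) For any $\phi:A\to A'$ we have
\begin{equation}\label{betanatural}
\phi^{!!}\beta=\beta\phi,
\end{equation}
since both twisting cochains send $c$ to $[e']\mapsto e'(B\phi(c))$.

\subsection{The double dual}\label{bidualitysection}

\begin{prop}\label{biduality}
Suppose that $\rH A$ is locally finite and that either
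\begin{enumerate}[(i)]
\item $\rH A=\rH A^{\leq 0}$ and $J=\rH^0\ol A$ is nilpotent, or
\item $\rH A=k\oplus \rH A^{\geq 1}$.
\end{enumerate}
Then $\beta:A\to A^{!!}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By (\ref{betanatural}) and proposition \ref{naturality} we may assume that $A$ is minimal. Write $E=A^!$ and $W=s\ol A$, and let $V=W^*\subseteq E$ be the space of functionals supported in weight one.

\emph{Step 1: the augmentation ideal of $E$.} Splitting off the first letter gives $\ol{BA}=W\otimes BA$, and the multiplication $V\otimes E\to\ol E$ is then the canonical map $W^*\otimes(BA)^*\to(W\otimes BA)^*$. The spaces $W$ and $BA$ both lie in degrees $\leq0$, or both in degrees $\geq0$. So each degree of $W\otimes BA$ is a finite sum of terms $W^i\otimes(BA)^j$ with $W^i$ finite dimensional, and the canonical map is bijective:
\begin{equation}\label{free}
\ol E\ \cong\ V\otimes E\ =\ V\oplus(V\otimes\ol E).
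\end{equation}

\emph{Step 2: a filtration.} There are graded subspaces $\ol A=F^0\supseteq F^1\supseteq\cdots$, eventually zero in each degree, such that
\[
m_n\big(F^i\otimes\ol A^{\otimes n-1}\big)\subseteq F^{i+1}\qquad\text{for all }n,i.
\]
In case (ii) the degree of $m_n(a_1,\dots,a_n)$ exceeds $|a_1|$, so we take $F^i=A^{>i}$. In case (i) it is less than $|a_1|$, unless $n=2$ and $a_2\in J$ (recall that $m_1=0$). Choosing $l\geq1$ with $J^l=0$, we take $F^{pl+q}=\ol A^{-p}J^q\oplus\ol A^{<-p}$ for $p\geq0$ and $0\leq q<l$, where $J^0=k$.

Let $V_i\subseteq V$ be the annihilator of $sF^i$, so that $V_0=0$ and $\bigcup V_i=V$. For $v\in V$ we have $(dv)[a_1|\dots|a_n]=\pm v[m_n(a_1,\dots,a_n)]$. This vanishes when $n=1$, and if $v\in V_{i+1}$ it also vanishes when $a_1\in F^i$. By (\ref{free}) it follows that
\begin{equation}\label{lowers}
d(V_{i+1})\subseteq V_i\,\ol E.
\end{equation}

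\emph{Step 3: the homotopy.} For $e\in\ol E$ and a nonempty word $z=[e_1|\dots|e_n]$ in $BE$, write
\[
[e|z]=[e|e_1|\dots|e_n]\qquad\text{and}\qquad e\cdot z=[ee_1|e_2|\dots|e_n].
\]
Applying (\ref{free}) to the first letter gives $\ol{BE}=sV\oplus N$, where $N=[V|\ol{BE}]\oplus V\cdot\ol{BE}$ is a sum of two copies of $V\otimes\ol{BE}$. Filter $N$ by $N_i=[V_i|\ol{BE}]\oplus V_i\cdot\ol{BE}$. The bar differential is
\begin{align*}
b[v|z]&=(-1)^{|v|}\big(v\cdot z-[v|bz]\big)-[dv|z],\\
b(v\cdot z)&=(-1)^{|v|}\,v\cdot bz-dv\cdot z.
\end{align*}
By (\ref{lowers}), for $v\in V_{i+1}$ the last term in each line lies in $N_i$. In particular $N$ is a subcomplex. Define $h:N\to N$ by
\[
h(v\cdot z)=(-1)^{|v|}[v|z],\qquad h[v|z]=0.
\]
This preserves each $N_i$, and for $v\in V_{i+1}$ we find, modulo $N_i$,
\[
(bh+hb)[v|z]\equiv[v|z],\qquad (bh+hb)(v\cdot z)\equiv\big(v\cdot z-[v|bz]\big)+[v|bz]=v\cdot z.
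\]
So $bh+hb$ differs from the identity by a locally nilpotent map, and is invertible. By lemma \ref{contract}(a), $N$ is contractible.

Finally, for $a\in\ol A$ the functional $\beta_1(a)$ is $[e]\mapsto e[a]$. It vanishes on $N$, and since $A$ is locally finite, $\beta_1$ maps $\ol A$ isomorphically onto $(\ol{BE}/N)^*=(sV)^*$. Thus $\beta_1$ is a split injection of graded spaces whose cokernel is the contractible complex $N^*$, and so it is a homotopy equivalence.
\end{proof}

\subsection{Transposition exchanges the shearing and projection morphisms}\label{exchange}

\begin{thm}\label{main}
For every augmented $A_\infty$-algebra $A$, the composite
\[
\Theta:\ C^*(A,A)\xrightarrow{\ \beta_*\ }C^*(A,A^{!!})\xrightarrow{\ \top\ }C^*(A^!,A^!)
\]
is a morphism of $A_\infty$-algebras satisfying $\Pi\Theta=\chi$ and $\chi\Theta=\beta\Pi$.

If $\beta$ is a quasi-isomorphism, in particular under the hypotheses of proposition \ref{biduality}, then so is $\Theta$. In this case $\Theta$ induces an isomorphism of graded algebras $\HH^*(A,A)\cong\HH^*(A^!,A^!)$ which exchanges $\Pi$ and $\chi$, where $\rH(A^{!!})$ is identified with $\rH(A)$ through $\beta$, and
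\[
{\rm im}\big(\chi:\HH^*(A,A)\to\Ext_A(k,k)\big)=Z_\infty\Ext_A(k,k).
\]
\end{thm}

\begin{proof}
By proposition \ref{naturality}, $\beta_*$ is a morphism, and a quasi-isomorphism if $\beta$ is one. By proposition \ref{transpose}, $\top$ is an isomorphism of dg algebras. Using (\ref{compat}) we get $\Pi\Theta=\chi\beta_*=\chi$ and $\chi\Theta=\Pi\beta_*=\beta\Pi$. When $\Theta$ is a quasi-isomorphism, the first equation shows that the image of $\chi$ in $\rH(A^!)$ equals the image of $\Pi$, which is $Z_\infty\rH(A^!)$.
\end{proof}

No choices enter the definition of $\Theta$. By the discussion after proposition \ref{naturality}, one may replace $(BA)^*$ by any $A_\infty$-algebra with a given quasi-isomorphism to it, such as a minimal model. Then $\Theta$ becomes an isomorphism in the homotopy category of $A_\infty$-algebras, still exchanging $\Pi$ and $\chi$, as the theorem is stated in \cite{BG}.

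\begin{rem}\label{hypotheses}
Briggs and G\'elinas assume that $A$ is weakly connected: $\rH A$ is locally finite and equals either $\rH A^{\leq0}$ or $k\oplus\rH A^{\geq2}$. They also assume that a minimal model has a complete decreasing filtration $G^i$ of its augmentation ideal with $m_n((G^i)^{\otimes n})\subseteq G^{i+1}$ for $n\geq 2$. Then $J^{2^i}\subseteq G^i$, and as $J$ is finite dimensional it is nilpotent.\footnote{The same holds if the filtration, by subcomplexes, is given on a non-minimal model. Otherwise the finite dimensional algebra $J$ contains a nonzero idempotent, represented by a cycle $a_0$ with $a_0-a_0a_0=du_0$. Put $a_{i+1}=a_ia_i$ and $u_{i+1}=u_ia_i+a_{i+1}u_i$. Then $a_i,u_i\in G^i$ and $a_i-a_{i+1}=du_i$, so $a_0=d\sum u_i$ is a boundary, a contradiction.} So their hypotheses imply (i) or (ii).
\end{rem}

\begin{exmp}
Case (ii) covers the cochain algebra of every pointed, path connected space with finite Betti numbers over $k$, whatever its fundamental group. In case (i) nilpotence cannot be dropped: for $A=k\times k$ the module $k$ is projective, so $A^!\simeq k$, while $\HH^0(A,A)=k\times k$.
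\end{exmp}

\subsection{Algebras over a semisimple base}\label{base}

Let $\Bbbk$ be a finite dimensional commutative semisimple $k$-algebra, and let $A$ be augmented over $\Bbbk$. As in \cite{BG}, vector spaces are replaced by $\Bbbk$-bimodules, tensor products are taken over $\Bbbk$, and $\Hom$ denotes bimodule maps. If $\Bbbk$ is separable, for instance if $\Bbbk=kQ_0$ for a finite quiver $Q$ or if $k$ is perfect, then bimodules are semisimple, so quasi-isomorphisms are homotopy equivalences and minimal models exist as before. Otherwise we read quasi-isomorphism as homotopy equivalence of complexes of bimodules, and take the existence of a minimal model as part of the hypothesis. The proofs above then go through once duals have been specified, which we do now.

Choose a linear form ${\rm tr}:\Bbbk\to k$ which is nonzero on each simple factor, and bases $u_j$, $u'_j$ of $\Bbbk$ dual to each other for the pairing ${\rm tr}(\lambda\mu)$. (For $kQ_0$ both can be the vertex idempotents.) Then $\sum\lambda u_j\otimes_ku_j'=\sum u_j\otimes_k\lambda u_j'$ for $\lambda\in\Bbbk$. Put $X^*=\Hom_k(X,k)$, with $(\lambda f\mu)(x)=f(\lambda x\mu)$. Composition with ${\rm tr}$ identifies either one-sided $\Bbbk$-linear dual of $X$ with $X^*$, and the canonical map $X^*\otimes Y^*\to(X\otimes Y)^*$ becomes
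\[
(f\otimes g)(x\otimes y)=(-1)^{|g||x|}\textstyle\sum_jf(xu_j)\,g(u_j'y).
\]
On each simple factor of $\Bbbk$ this is the usual map for vector spaces, so it is injective, and bijective if $X$ is finite dimensional. It defines the product of $A^!=(BA)^*$, and the shearing morphism is $\chi f={\rm tr}\,\epsilon f$.

The proofs in sections \ref{background} and \ref{bidualitysection} use nothing more about duals, and all the subspaces and homotopies built there are compatible with the bimodule structures. In proposition \ref{transpose}, a bimodule map $f:BA\to R^!$ is a $k$-bilinear form satisfying $f(\lambda c\mu,z)=f(c,\lambda z\mu)$, a condition symmetric in the two variables. Writing $\Delta c=\sum c'\otimes c''$ and $\Delta z=\sum z'\otimes z''$, the convolution product is
\[
(fg)(c,z)=\sum\pm f(c',z'u_j)\,g(c'',u_j'z'')=\sum\pm f(c'u_j,z')\,g(u_j'c'',z''),
\]
with the same Koszul signs as over $k$. The last expression is the product in $\Hom(BR,A^!)$, so $\top$ is again an isomorphism of dg algebras. We still have $\Pi f=f(1,-)$ and $\chi f=f(-,1)$. Hence proposition \ref{transpose} and theorem \ref{main} hold over $\Bbbk$.

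\end{document}
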